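# Agreement Implies Accuracy Exactly When Communication Is Cheap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian experts can come to agree quickly, but the estimate they share may be wrong. Frongillo, Neyman and Waggoner ruled this out when the experts' signals are substitutes, and asked when strategic traders would reach an accurate agreement. We settle both questions, up to polynomial factors, for experts who may also compare opinions on auxiliary questions. The quantities that can be learned this way are exactly those of low communication complexity.

From any protocol with $r$ messages and $c$ bits we build $\mathrm{poly}(c)$ yes/no questions with the following property. Experts who agree on them to within $\epsilon$ know the protocol's answer with probability $1-2r\epsilon$, however they came to agree, and even without a common prior. Conversely, if agreement on $d$ quantities at tolerance $\epsilon$ excludes a false consensus under every prior, then there is a deterministic protocol of length polynomial in $d$, $\log(1/\epsilon)$ and the number of experts. Finally, when our questions are traded in a discounted prediction market, every Bayes–Nash equilibrium produces an accurate price after polynomially many trades.

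## 1. Introduction

Alice studies a crop disease, and Bob studies the climate of the region where the crop grows. They want to forecast next year's harvest. Each knows far too much to explain, so they exchange forecasts until the forecasts coincide. Should we believe the result?

Aumann [Aum76] and Geanakoplos and Polemarchakis [GP82] showed that such an exchange ends in agreement. Aaronson [Aar05] showed that approximate agreement comes quickly, regardless of how much the two know. But the common forecast can be worthless. If Alice and Bob hold independent fair bits and the harvest depends on their XOR, both announce $1/2$ and neither learns anything.

Frongillo, Neyman and Waggoner [FNW21] proved that agreement implies accuracy under a diminishing-returns condition called *rectangle substitutes*. The condition is restrictive: under it, one exchange of rounded forecasts already suffices [FNW21, Appendix B]. It therefore excludes every problem that needs a real dialogue. Their paper ends by asking which information structures and markets give strategic traders a reason to reach an accurate agreement.

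The XOR example suggests a remedy. If Alice and Bob must also agree on the probability that Alice's bit is 1, and on the probability that Bob's is, the false consensus disappears. A market designer can do the same thing by listing more securities [CRV12]. With long signals, however, we cannot ask about everything that the experts know. This leads to our question:

> *For which quantities is there a short list of questions such that approximate agreement on the list forces accuracy?*

We show that the answer is given by communication complexity. If some short conversation would reveal the quantity, then there is a short list on which *every* approximate agreement is accurate. The experts need not hold that conversation, and they need not be honest.

### 1.1 Overview of approach and results

Section 3 contains our first main result: **a protocol with $r$ messages and $c$ bits yields $O(r^3c^2)$ events on which agreement implies accuracy** (Theorems 3.1 and 3.2). The events are fingerprints of the prefixes of the transcript that the protocol would have produced. The guarantee holds state by state and for any number of experts. It asks only that each expert believe her own signal.

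The proof passes confidence from one would-be speaker to the next. An expert who is confident about the first $k-1$ messages, and whose turn it would be, is equally confident about the first $k$. Agreement on the fingerprints transfers her confidence to the next speaker. Because we fingerprint whole prefixes, the losses in these transfers add up instead of compounding.

Section 4 contains our second main result: **nothing else can be learned by agreement.** For a fixed prior this follows from Aaronson's potential argument. For lists that work under every prior we prove a much stronger converse (Theorem 4.2). With $N$ experts, $d$ questions and tolerance $\epsilon$, we obtain an errorless deterministic protocol of length $O(Nd^2\log^2(Nd/\epsilon))$. For two experts, the number of bits needed to write down a sufficiently precise price vector is thus quadratically related to deterministic communication complexity. We also show that our loss factor in the number of messages is optimal (Theorem 4.5).

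Section 5 contains our third main result: **when these questions are traded, every Bayes–Nash equilibrium is an agreement protocol that ends accurately** (Theorem 5.1 and Corollary 5.2). The market is a quadratic market scoring rule with discounting. The number of trades is polynomial and does not depend on the sizes of the signal sets. Conversely, any accurate equilibrium is itself a short protocol.

### 1.2 Related Work

Besides rectangle substitutes, agreement is known to imply accuracy under conditional independence [KS23] and under a weak learning condition [CGG+26]. These results concern agreement on the target alone. Bedaywi, Emmons, Haghtalab and Russell [BEHR26] show that weak learnability already forces constant communication complexity. They also show that agreement on the best action can be very poor in games of low communication complexity. We show that auxiliary questions repair this failure at polynomial cost.

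Feigenbaum, Fortnow, Pennock and Sami [FFPS05] studied which Boolean functions a single security can compute. Ostrovsky [Ost12], building on DeMarzo and Skiadas [DS99], proved that *separable* securities aggregate information in the limit in every perfect Bayesian equilibrium.

The closest work to ours is that of Chen, Ruberry and Wortman Vaughan [CRV12]. They posed the problem of designing informative securities, and showed that one suitably chosen security suffices when the signal structure is known. Their criterion is exact convergence in the limit. We ask how many securities, digits of precision and trades are needed, and we identify the parameter that controls them. Nisan and Segal [NS06] relate prices that *verify* an allocation to nondeterministic communication. Excluding every false consensus turns out to correspond to deterministic communication.

Our proofs use several known ideas.

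- Polynomial fingerprints are standard [KN97], and hashing transcript prefixes is familiar from interactive coding [Sch92].
- Lemma 4.3 is a quantitative relative of Ostrovsky's dual characterization of separability.
- Distributed cutting-plane methods appear in [VWW20]; see also [BKMS19]. Extracting a mixture from the cuts is the idea of Papadimitriou and Roughgarden [PR08].
- The two deviations in Section 5 are used in [Ost12]. Dimitrov and Sami [DS08] obtained geometric convergence in a discounted logarithmic market under a bound on complementarity; see also [CDS+10].

## 2. Preliminaries

### 2.1 Information Structures

There are $N\ge2$ experts. Expert $i$ observes a signal $\sigma_i$ from a finite set $\mathcal S_i$. The profile $\sigma=(\sigma_1,\dots,\sigma_N)$ lies in a known set $\mathcal X\subseteq\prod_i\mathcal S_i$, which need not be a product.

An *information structure* consists of a prior on $\mathcal X$ and a jointly distributed target $Y\in[0,1]$. The best estimate available to the group is $\mu:=\mathbb E[Y\mid\sigma]$. When no prior is fixed, the target is instead a function $f:\mathcal X\to[0,1]$.

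### 2.2 Protocols and Conversations

An *$(r,c)$-protocol*, where $1\le r\le c$, is a deterministic protocol with $r$ public messages and at most $c$ bits in total. Messages come from prefix-free codes and may be empty. The earlier messages determine who speaks next. Her message is a function of those messages and her signal.

We write $v_k(\sigma)$ for the list of the first $k$ messages. For each $k$ it takes at most $2^c$ values. The output $\hat Y\in[0,1]$ is a function of $v_r(\sigma)$. The protocol has *error* $\eta$ if $\mathbb E[(\hat Y-\mu)^2]\le\eta$, and it *computes* $f$ if $\hat Y=f$ on $\mathcal X$. We write $D(f)$ for the least $c$ that suffices to compute $f$.

A *conversation* is any finite protocol, of any length, in which the experts may use private coins. We denote its transcript by $H$. The distinction matters: we use a protocol only to design the questions, and the experts may then hold any conversation.

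### 2.3 Agreement, Accuracy and Substitutes

A *menu* is a map $Z:\mathcal X\to\mathbb R^d$ with $\|Z(\sigma)\|\le2$, where $\|\cdot\|$ is the Euclidean norm. Its coordinates are the questions, or securities. It is a menu *for $f$* if its first coordinate is $f$. After a conversation, expert $i$'s expectation of the menu is $A_i:=\mathbb E[Z\mid\sigma_i,H]$.

**Definition 2.1.** The experts *$\epsilon$-agree on $Z$* if $\sum_i\mathbb E\|A_i-\bar A\|^2\le\epsilon$, where $\bar A$ is the average of the $A_i$. Expert $i$ is *$\epsilon$-accurate* if $\mathbb E\big[(\mu-\mathbb E[Y\mid\sigma_i,H])^2\big]\le\epsilon$.

Replacing $\bar A$ by any other random vector can only increase the sum. In particular, experts who are all close to a market price agree.

**Definition 2.2.** A menu $Z$ satisfies *$(\kappa,\eta)$-substitutes* under a given prior if, for every conversation and every price vector $p=p(H)$,
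$$\mathbb E\|Z-p\|^2\le\eta+\kappa\sum_i\mathbb E\|A_i-p\|^2 .$$

For comparison, take two experts, $Z=\mu$ and $p=\mathbb E[Z\mid H]$. With $\kappa=1$ and $\eta=0$, this is the inequality of [FNW21], averaged over the rectangles of the conversation; see also [CW16].

Our strongest notion involves no prior at all. Let
$$K_i(\sigma_i):=\operatorname{conv}\{Z(\sigma'):\sigma'\in\mathcal X,\ \sigma'_i=\sigma_i\}.$$
This is the set of expectations that expert $i$ could hold without doubting her own signal.

**Definition 2.3.** A menu $Z$ is *$\kappa$-regular* if, for every $\sigma\in\mathcal X$ and $p\in\mathbb R^d$,
$$\|Z(\sigma)-p\|^2\le\kappa\sum_i\operatorname{dist}\big(p,K_i(\sigma_i)\big)^2 .$$

The name follows linear regularity in convex feasibility [BB96]. Since $A_i\in K_i(\sigma_i)$, a $\kappa$-regular menu satisfies $(\kappa,0)$-substitutes under every prior.

### 2.4 The Pythagorean Theorem

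If the random vector $C$ is measurable with respect to $\mathcal F$, then
$$\mathbb E\|Z-C\|^2=\mathbb E\big\|Z-\mathbb E[Z\mid\mathcal F]\big\|^2+\mathbb E\big\|\mathbb E[Z\mid\mathcal F]-C\big\|^2 .$$
In particular, an expert's expectation is the best estimate that can be formed from her information.

## 3. Results for Short Protocols

### 3.1 Agreement on Fingerprints Implies Accuracy

Fix an $(r,c)$-protocol and a prime $q$ with $2rc\le q\le4rc$. For each $k\in[r]$, assign to each possible value $v$ of $v_k$ a different polynomial $h_v$ over $\mathbb F_q$ of degree less than $c$. The *fingerprint events* are
$$E_{k,a,b}:=\{\sigma\in\mathcal X:\ h_{v_k(\sigma)}(a)=b\},\qquad k\in[r],\quad a,b\in\mathbb F_q .$$
There are $rq^2\le16r^3c^2$ such events, and exactly $rq$ of them occur at each $\sigma$. Let $W(\sigma)$ be their indicator vector divided by $\sqrt{rq}$. This is a nonnegative unit vector that depends only on the transcript $v_r(\sigma)$.

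**Theorem 3.1.** Suppose that an information structure admits an $(r,c)$-protocol with error $\eta$. After any conversation that leaves the experts in $\epsilon$-agreement on $W$, every expert is $(2\eta+16r^2\epsilon)$-accurate. Moreover, the menu $(\mu,W)$ satisfies $(66r^2,4\eta)$-substitutes.

When the protocol is exact, the guarantee needs neither a common prior nor Bayesian updating. Call a distribution $P_i$ on $\mathcal X$ a *belief of expert $i$ at $\sigma$* if it is supported on profiles $\sigma'$ with $\sigma'_i=\sigma_i$.

**Theorem 3.2.** Suppose that an $(r,c)$-protocol computes $f$.

1. Let $P_1,\dots,P_N$ be any beliefs at $\sigma$. If their probabilities for each fingerprint event differ by at most $\epsilon$, then each of them gives probability at least $1-2r\epsilon$ to the true value $f(\sigma)$.
2. The menu $(f,W)$ is $36r^2$-regular.

Both theorems rest on one lemma.

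**Lemma 3.3.** Let $P_1,\dots,P_N$ be beliefs at $\sigma$. Fix an expert $j$, and let $w$ be the probability under $P_j$ that $v_r(\sigma')\ne v_r(\sigma)$.

1. If $|P_i(E)-P_{i'}(E)|\le\epsilon$ for all experts $i,i'$ and all fingerprint events $E$, then $w\le2r\epsilon$.
2. For every vector $p$, we have $w^2\le8r^2\sum_i\|\mathbb E_{P_i}W-p\|^2$.

We derive the theorems first.

*Proof of Theorem 3.1.* The experts' posteriors are beliefs at $\sigma$. Lemma 3.3(2) therefore applies at every outcome of the conversation. Fix an expert $j$ and a random vector $p$, and put
$$\Delta^2:=\sum_i\mathbb E\big\|\mathbb E[W\mid\sigma_i,H]-p\big\|^2 .$$
Then $\mathbb E[w^2]\le8r^2\Delta^2$.

The output $\hat Y$ is a function of the transcript, so $|\hat Y-\mathbb E[\hat Y\mid\sigma_j,H]|\le w$. Given $\sigma$, the conversation is independent of $Y$. Hence expert $j$'s expectation of $Y$ equals her expectation of $\mu$, and it estimates $\mu$ at least as well as her expectation of $\hat Y$ does. Her error is thus at most
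$$2\,\mathbb E[(\mu-\hat Y)^2]+2\,\mathbb E[w^2]\le2\eta+16r^2\Delta^2 .$$
Taking $p$ to be the average of the experts' expectations proves the first claim.

Now let $Z=(\mu,W)$, and define $\Delta$ in the same way using all coordinates of $Z$. This only increases $\Delta$. Two values of $W$ are at distance at most $\sqrt2$, so $\|W-\mathbb E[W\mid\sigma_j,H]\|^2\le2w^2$. Adding the two errors gives $\mathbb E\|Z-A_j\|^2\le2\eta+32r^2\Delta^2$. Therefore
$$\mathbb E\|Z-p\|^2\le2\,\mathbb E\|Z-A_j\|^2+2\Delta^2\le4\eta+66r^2\Delta^2 .\qquad\blacksquare$$

*Proof of Theorem 3.2.* The first part is Lemma 3.3(1), because the transcript determines $f$.

For the second part, let $Z=(f,W)$, and fix $\sigma$ and $p$. Write the point of $K_i(\sigma_i)$ nearest to $p$ as $A_i=\mathbb E_{P_i}Z$ for some belief $P_i$. Put $\Delta^2:=\sum_i\|A_i-p\|^2$. Two values of $Z$ are at distance at most $\sqrt3$, and they coincide if the transcripts do. Lemma 3.3(2) with $j=1$ gives
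$$\|Z(\sigma)-p\|\le\|Z(\sigma)-A_1\|+\Delta\le\sqrt3\,w+\Delta\le(\sqrt{24}\,r+1)\Delta\le6r\Delta .\qquad\blacksquare$$

*Proof of Lemma 3.3.* Let $s_k$ be the expert who sends the $k$-th message on input $\sigma$, and set $s_{r+1}:=j$. Define
$$w_{i,k}:=P_i\big(v_k(\sigma')\ne v_k(\sigma)\big),\qquad u_{i,k}:=1-\frac1q\sum_{a\in\mathbb F_q}P_i\big(E_{k,\,a,\,h_{v_k(\sigma)}(a)}\big),$$
with $w_{i,0}=0$. Thus $w_{i,k}$ is expert $i$'s doubt about the first $k$ messages, and $u_{i,k}$ is her doubt about a random fingerprint of them.

Distinct polynomials of degree less than $c$ agree on at most a fraction $\rho:=c/q\le1/(2r)$ of $\mathbb F_q$. Hence
$$(1-\rho)\,w_{i,k}\le u_{i,k}\le w_{i,k}.\tag{1}$$

Every profile $\sigma'$ in the support of $P_{s_k}$ gives expert $s_k$ her true signal. If such a profile produces the true first $k-1$ messages, it also produces the true $k$-th message. Hence
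$$w_{s_k,k}=w_{s_k,k-1}.\tag{2}$$

Put $\delta_k:=|u_{s_{k+1},k}-u_{s_k,k}|$. By (1) and (2), for every $k\in[r]$,
$$w_{s_{k+1},k}\le\frac{u_{s_{k+1},k}}{1-\rho}\le\frac{u_{s_k,k}+\delta_k}{1-\rho}\le\frac{w_{s_k,k-1}+\delta_k}{1-\rho}.$$
Since $(1-\rho)^r\ge1-r\rho\ge1/2$, induction on $k$ gives
$$w=w_{s_{r+1},r}\le2\sum_{k=1}^r\delta_k.\tag{3}$$
Under the hypothesis of the first part, every $\delta_k$ is at most $\epsilon$. This proves that part.

For the second part, let $B_i^k$ and $p^k$ be the blocks of $\mathbb E_{P_i}W$ and $p$ that belong to round $k$. The quantity $\delta_k$ is $\sqrt{rq}/q$ times the absolute value of a sum of $q$ coordinates of $B^k_{s_{k+1}}-B^k_{s_k}$. By Cauchy–Schwarz,
$$\delta_k^2\le r\,\big\|B^k_{s_{k+1}}-B^k_{s_k}\big\|^2\le2r\sum_i\|B_i^k-p^k\|^2 .$$
Applying Cauchy–Schwarz to (3) now yields
$$w^2\le4r\sum_k\delta_k^2\le8r^2\sum_i\|\mathbb E_{P_i}W-p\|^2 .\qquad\blacksquare$$

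**Remark 3.4.** Theorem 3.2(1) is not tied to squared error. Suppose that the experts' probabilities for each event are within KL divergence $\epsilon$ of one another. By Pinsker's inequality they differ by $O(\sqrt\epsilon)$. Once $r\sqrt\epsilon$ is below a small constant, each expert's logarithmic loss on $f(\sigma)$ is then $O(r\sqrt\epsilon)$.

### 3.2 Trading Securities for Precision

With a common prior, the whole list can be replaced by one security whose price is quoted to $O(c)$ digits. Pad the transcript with zeros to exactly $c$ bits $b_1(\sigma),\dots,b_c(\sigma)$, and put
$$z(\sigma):=\sum_{k=1}^c4^{-k}b_k(\sigma).$$
Different transcripts have values at least $\frac23\,4^{-c}$ apart.

**Theorem 3.5.** The single security $z$ satisfies $(65,0)$-substitutes under every prior, for any number of experts.

The proof is in Appendix A. Up to a constant factor, then, substitutability can always be manufactured, even for a problem that needs many rounds. What it costs is precision.

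## 4. Converse Results

### 4.1 A Fixed Prior

Aaronson's potential argument shows that the hypothesis of Theorem 3.1 is necessary.

**Proposition 4.1.** Fix an information structure, a menu $Z$ with $d$ coordinates, and $\epsilon,\eta\in(0,1)$. Suppose that after every deterministic protocol, $\epsilon$-agreement on $Z$ implies that expert 1 is $\eta$-accurate. Then there is a protocol with error $4\eta$ that uses $O\big(N^2d^2/\epsilon^2+\log(2/\eta)\big)$ bits.

*Proof.* Let $C:=\mathbb E[Z\mid H]$ be the expectation of an outside observer. If the experts do not $\epsilon$-agree, then some expert $i$ and coordinate $j$ satisfy $\mathbb E(A_{ij}-C_j)^2>\epsilon/(Nd)$. As $|A_{ij}-C_j|\le4$, we get $\mathbb E|A_{ij}-C_j|>\epsilon/(4Nd)$.

Let expert $i$ announce whether $A_{ij}>C_j$. The observer's new expectation $C'$ satisfies $\mathbb E|C'_j-C_j|=\mathbb E|A_{ij}-C_j|$. By the Pythagorean theorem, $\mathbb E\|C\|^2$ grows by at least $\epsilon^2/(4Nd)^2$. It never exceeds 4, so the experts $\epsilon$-agree within $64N^2d^2/\epsilon^2$ bits. Expert 1 then announces her expectation of $Y$ to within $\sqrt\eta$. $\blacksquare$

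### 4.2 Every Prior

Proposition 4.1 is polynomial in $1/\epsilon$, so it leaves open that very precise prices might accomplish much more than short protocols. For menus that work under every prior, they do not.

Let $f:\mathcal X\to\{0,1\}$, and let $Z$ be a menu for $f$. A *false consensus at tolerance $\epsilon$* consists of a prior on $\mathcal X$ and a fixed vector $p$ such that
$$\tfrac13\le\mathbb Ef\le\tfrac23\qquad\text{and}\qquad\sum_i\mathbb E\big\|\mathbb E[Z\mid\sigma_i]-p\big\|^2\le\epsilon .$$
Under such a prior the experts $\epsilon$-agree before saying anything, yet each has squared error at least $2/9-\epsilon$. Excluding this is a very weak form of the statement that agreement implies accuracy.

**Theorem 4.2.** Suppose that $f$ has a menu with $d$ coordinates that admits no false consensus at tolerance $\epsilon\le1$. Then
$$D(f)=O\big(Nd^2\log^2(Nd/\epsilon)\big).$$

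The key step turns the absence of a false consensus into a test that the experts can evaluate separately. Let $B_R$ be the ball of radius $R$ about the origin in $\mathbb R^d$, and put $\theta:=\epsilon/5$.

**Lemma 4.3.** For every $p\in B_3$ there are a label $\ell(p)\in\{0,1\}$ and functions $g_i^p:\mathcal S_i\to B_1$ such that, for all $\sigma\in\mathcal X$,
$$\Big\langle\sum_ig_i^p(\sigma_i),\ Z(\sigma)-p\Big\rangle\ge\theta\Big(\mathbf 1[f(\sigma)\ne\ell(p)]-\frac13\Big).$$

*Proof of Theorem 4.2.* The experts fix the labels and functions of Lemma 4.3 in advance. Put $\tau:=\theta/20$. They maintain a convex body, starting from $Q_0:=B_3$.

At step $t$, let $p_t$ be the centroid of $Q_{t-1}$. Each expert announces $g_i^{p_t}(\sigma_i)$ to within Euclidean distance $\tau/(5N)$, using $O(d\log(Nd/\epsilon))$ bits. Let $G_t$ be the sum of the announced vectors. Then $\|G_t\|\le2N$. Since $\|Z(\sigma)-p_t\|\le5$, we also have
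$$\langle G_t,Z(\sigma)-p_t\rangle\ge\theta\Big(\mathbf 1[f(\sigma)\ne\ell(p_t)]-\frac13\Big)-\tau.\tag{4}$$
If $G_t=0$, then (4) forces $f(\sigma)=\ell(p_t)$, and the experts stop. Otherwise they set
$$Q_t:=Q_{t-1}\cap\{y:\langle G_t,y-p_t\rangle\ge0\}.$$

A halfspace whose boundary passes through the centroid of a convex body contains at most a $1-1/e$ fraction of its volume [Grü60]. After $T=O(d\log(N/\epsilon))$ steps, $Q_T$ therefore has smaller volume than a ball of radius $\tau/(2N)$.

It follows that no $y\in B_2$ satisfies $\langle G_t,y-p_t\rangle\ge\tau$ for all $t\le T$. Indeed, the ball of radius $\tau/(2N)$ around such a point would lie in $Q_T$. By the minimax theorem, there is a probability vector $(\lambda_t)_{t\le T}$ with
$$\sum_t\lambda_t\langle G_t,y-p_t\rangle<\tau\qquad\text{for all }y\in B_2 .$$
These weights can be computed from the transcript. Taking $y=Z(\sigma)$ and using (4), we find
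$$\sum_t\lambda_t\,\mathbf 1[f(\sigma)\ne\ell(p_t)]<\frac13+\frac{2\tau}\theta<\frac12 .$$
So the $\lambda$-weighted majority of the labels $\ell(p_t)$ equals $f(\sigma)$. The protocol uses $O(TNd\log(Nd/\epsilon))$ bits. $\blacksquare$

*Proof of Lemma 4.3.* For a prior $\pi$ on $\mathcal X$, define
$$\Phi(\pi):=\sum_i\mathbb E_\pi\big\|\mathbb E_\pi[Z\mid\sigma_i]-p\big\|=\max_g\ \mathbb E_\pi\Big\langle\sum_ig_i(\sigma_i),\ Z-p\Big\rangle,$$
where the maximum is over all tuples of functions $g_i:\mathcal S_i\to B_1$. The second expression shows that $\Phi$ is convex.

Each norm in the first expression is at most 5. So if $\Phi(\pi)\le\theta$, then the corresponding sum of squares is at most $\epsilon$, and by hypothesis $\mathbb E_\pi f\notin[1/3,2/3]$.

The set $\{\pi:\Phi(\pi)\le\theta\}$ is convex. Hence all of its members lie on the same side of that interval. In other words, there is a label $\ell$ such that $\Phi(\pi)\le\theta$ implies $\pi(f\ne\ell)<1/3$. As $\Phi\ge0$, every prior satisfies
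$$\Phi(\pi)\ge\theta\big(\pi(f\ne\ell)-\tfrac13\big).$$

The expectation in the definition of $\Phi$ is bilinear in $(\pi,g)$, and both variables range over compact convex sets. The minimax theorem gives a single tuple $g$ that achieves this bound for every $\pi$. Applying it to point masses proves the lemma. $\blacksquare$

Combining the two directions gives a characterization. Let $M(f)$ be the infimum of $d\log_2(2d/\epsilon)$ over all $\epsilon\le1$ and all $d$-coordinate menus for $f$ with no false consensus at tolerance $\epsilon$. This measures the length of a price vector that is precise enough to be trusted.

**Corollary 4.4.** For two experts and every Boolean function $f$, total or partial,
$$\Omega\big(\sqrt{D(f)}\big)\le M(f)\le O(D(f)).$$
Moreover, $f$ has a menu with $O(D(f)^5)$ coordinates and no false consensus at tolerance $1/(200\,D(f)^2)$.

*Proof.* The lower bound is Theorem 4.2. Now put $c=D(f)$, and consider the menu $(f,z)$. Under a prior with $\mathbb Ef\in[1/3,2/3]$, two independent profiles have different transcripts with probability at least $4/9$. Thus $\operatorname{Var}z\ge\frac8{81}16^{-c}$. By Theorem 3.5, there is no false consensus at tolerance $16^{-c}/700$.

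For the last claim, use the menu $(f,W)$. Under the same priors $\operatorname{Var}f\ge2/9$, so Theorem 3.2(2) excludes a false consensus at any tolerance below $1/(162r^2)$. $\blacksquare$

### 4.3 The Dependence on Rounds Is Optimal

The regularity constant in Theorem 3.2 is quadratic in the number of messages. No menu of reasonable size does better.

**Theorem 4.5.** For two experts and every sufficiently large $r$, there is a Boolean function computed by an $(r,r^2)$-protocol such that every $\kappa$-regular menu for it with at most $2^{r/2}$ coordinates has $\kappa=\Omega(r^2)$.

The reason is that a $\kappa$-regular menu lets the experts locate $Z(\sigma)$ by accelerated gradient descent in $O(\sqrt\kappa)$ messages. Appendix B gives the proof.

## 5. Connections to Markets

We now let the experts act strategically. Fix a common prior, a menu $Z$, a discount factor $\beta\in(0,1)$ and a horizon $T\ge N$. Let $\Pi\subset B_3$ be a finite set of allowed prices, such that every point of $B_2$ is within distance $\sqrt\tau$ of $\Pi$.

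The market is a quadratic market scoring rule [Han03]. It opens at a price $p_0\in\Pi$, and the experts move in cyclic order. At step $t$, expert $i(t)$ sees her signal and the history $H_{t-1}=(p_1,\dots,p_{t-1})$. She posts a price $p_t\in\Pi$ and earns
$$\beta^t\big(\|Z-p_{t-1}\|^2-\|Z-p_t\|^2\big).$$
Experts maximize their expected total earnings. They may bluff, delay or randomize. The game is finite, so it has a Bayes–Nash equilibrium, which we may take to be in behavior strategies.

**Theorem 5.1.** Suppose that $Z$ satisfies $(\kappa,\eta)$-substitutes with $\kappa\ge1$, and put $\gamma:=(1-\beta)/(4\kappa N^2)$. In every Bayes–Nash equilibrium,
$$\mathbb E\|Z-p_T\|^2\le\eta+4\kappa N^3\tau+\frac{25}\gamma\,e^{-\gamma\lfloor T/N\rfloor}.$$

By the Pythagorean theorem, the same bound holds for each expert's squared distance from $Z$ and from the closing price. So when the bound is small, equilibrium play is an agreement protocol that ends in accurate beliefs.

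*Proof.* Fix an equilibrium. Let $a_t:=\mathbb E[Z\mid\sigma_{i(t)},H_{t-1}]$ be the mover's expectation, and define
$$e_t:=\mathbb E\|Z-p_t\|^2,\qquad O_t:=\mathbb E\|a_t-p_{t-1}\|^2,\qquad L_t:=\mathbb E\|a_t-p_t\|^2 .$$
Here $O_t$ is the profit open to the mover, and $L_t$ is the part of it that she gives up. Her own move tells her nothing new, so the Pythagorean theorem gives $e_{t-1}-e_t=O_t-L_t$. Let
$$V_t:=\sum_{s=t}^T\beta^{s-t}(e_{s-1}-e_s),\qquad V_{T+1}:=0 .$$
This is the total discounted profit from step $t$ onward.

*Step 1: two deviations.* Any expert can follow her strategy before step $t$ and repeat the standing price from then on. Her earlier earnings are unchanged, so her share of $V_t$ is nonnegative. In particular, $V_t\ge0$.

Expert $i(t)$ can instead post the allowed price nearest to $a_t$ and repeat the standing price afterward. Her share of $V_t$ is therefore at least $O_t-\tau$. Together with the identity $V_t=O_t-L_t+\beta V_{t+1}$, this gives
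$$O_t\le V_t+\tau,\qquad L_t\le V_{t+1}+\tau.\tag{5}$$

*Step 2: an inaccurate price means large profits soon.* Put $S_t:=\sum_{u=t+1}^TV_u$. Fix $t\le T-N$ and $s\in\{t+1,\dots,t+N\}$. The triangle inequality in $L^2$ gives
$$\big(\mathbb E\|a_s-p_t\|^2\big)^{1/2}\le\sqrt{O_s}+\sum_{u=t+1}^{s-1}\big(\sqrt{O_u}+\sqrt{L_u}\big).$$
The right side has fewer than $2N$ terms. By Cauchy–Schwarz and (5),
$$\mathbb E\|a_s-p_t\|^2\le4N\,(S_t-S_{t+N}+N\tau).$$

The expectation that expert $i(s)$ holds just after step $t$ is $\mathbb E[a_s\mid\sigma_{i(s)},H_t]$. By Jensen's inequality, it obeys the same bound. Every expert moves once among these $N$ steps, and $H_t$ is the transcript of a conversation. With $\Lambda:=4\kappa N^2$, the substitutes condition therefore yields
$$e_t\le\eta+\Lambda\,(S_t-S_{t+N}+N\tau).\tag{6}$$

*Step 3: profits run out.* Summing the identity $V_u=e_{u-1}-e_u+\beta V_{u+1}$ over $u>t$ gives
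$$e_t=e_T+(1-\beta)S_t+\beta V_{t+1}\ge e_T+(1-\beta)S_t.\tag{7}$$
Let $R:=e_T-\eta-\Lambda N\tau$. If $R\le0$, we are done. Otherwise, (6) and (7) imply
$$S_{t+N}\le(1-\gamma)S_t-R/\Lambda .$$
Apply this at $t=0,N,\dots,(m-1)N$, where $m=\lfloor T/N\rfloor$. We obtain
$$0\le S_{mN}\le(1-\gamma)^mS_0-R/\Lambda .$$
Finally, (7) gives $S_0\le e_0/(1-\beta)\le25/(1-\beta)$. Hence $R\le(25/\gamma)e^{-\gamma m}$. $\blacksquare$

**Corollary 5.2.** Suppose that an information structure admits an $(r,c)$-protocol with error $\eta$. Let $\epsilon\in(0,1/2)$ and $\beta=1/2$. Then there is a market with the following properties.

- It trades $Y$ and at most $16r^3c^2$ other securities.
- Its prices lie on a grid whose spacing is inverse polynomial in $c$, $N$ and $1/\epsilon$.
- It closes after $O(r^2N^3\log(rN/\epsilon))$ trades.
- In every Bayes–Nash equilibrium, the closing price of $Y$ has mean squared distance at most $4\eta+\epsilon$ from $\mu$.

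Conversely, suppose that some equilibrium of a market with $T$ trades and price set $\Pi$ prices $Y$ with mean squared distance at most $\eta$ from $\mu$. Then there is a protocol with error $\eta$ that uses $T\lceil\log_2|\Pi|\rceil$ bits.

*Proof.* List the securities $(Y,W)$. Expected earnings are the same as for the menu $(\mu,W)$, which satisfies $(66r^2,4\eta)$-substitutes by Theorem 3.1. Apply Theorem 5.1 with $\tau=\epsilon/(8\kappa N^3)$.

For the converse, the experts play the equilibrium and output the closing price of $Y$, clipped to $[0,1]$. Some fixing of their private coins does not increase the error. $\blacksquare$

One may also trade the single security $z$. By Theorems 3.5 and 5.1, it then suffices to use $O(N^3(c+\log(N/\epsilon)))$ trades and prices with $O(c+\log(N/\epsilon))$ digits. In every equilibrium, the closing price identifies the protocol's transcript with probability at least $1-\epsilon$.

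**Remark 5.3.** Regularity says something about traders who share no prior and have arbitrary attitudes toward risk. Suppose that expert $i$ moves the price from $p$ to the nearest point of $K_i(\sigma_i)$. Before discounting, she earns at least $\operatorname{dist}(p,K_i(\sigma_i))^2$ in every state consistent with her signal. In the market $(f,W)$, a price with squared error $e$ therefore offers some expert a *riskless* profit of at least $e/(36r^2N)$.

Our results have three limits. They rely on auxiliary questions, and do not characterize the priors for which agreement on $Y$ alone is accurate. In a market, the auxiliary securities must be settled, so the relevant facts about the signals must eventually be observable, as in [Ost12, CRV12]. Finally, Theorem 5.1 uses discounting and exact equilibrium. It would be interesting to know whether a polynomial number of trades still suffices when liquidity is constant.

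## References

- [Aar05] S. Aaronson. The complexity of agreement. *STOC*, 2005.
- [Aum76] R. Aumann. Agreeing to disagree. *Annals of Statistics*, 1976.
- [BB96] H. Bauschke and J. Borwein. On projection algorithms for solving convex feasibility problems. *SIAM Review*, 1996.
- [BEHR26] M. Bedaywi, S. Emmons, N. Haghtalab and S. Russell. Computationally efficient collaborative communication via regularity-based coarsening. arXiv:2608.05327, 2026.
- [BKMS19] M. Braverman, G. Kol, S. Moran and R. Saxena. Convex set disjointness, distributed learning of halfspaces, and LP feasibility. arXiv:1909.03547, 2019.
- [BT09] A. Beck and M. Teboulle. A fast iterative shrinkage-thresholding algorithm for linear inverse problems. *SIAM Journal on Imaging Sciences*, 2009.
- [CDS+10] Y. Chen, S. Dimitrov, R. Sami, D. Reeves, D. Pennock, R. Hanson, L. Fortnow and R. Gonen. Gaming prediction markets: equilibrium strategies with a market maker. *Algorithmica*, 2010.
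- [CGG+26] N. Collina, I. Globus-Harris, S. Goel, V. Gupta, A. Roth and M. Shi. Collaborative prediction: tractable information aggregation via agreement. *SODA*, 2026.
- [CRV12] Y. Chen, M. Ruberry and J. Wortman Vaughan. Designing informative securities. *UAI*, 2012. arXiv:1210.4837.
- [CW16] Y. Chen and B. Waggoner. Informational substitutes. *FOCS*, 2016.
- [DS99] P. DeMarzo and C. Skiadas. On the uniqueness of fully informative rational expectations equilibria. *Economic Theory*, 1999.
- [DS08] S. Dimitrov and R. Sami. Non-myopic strategies in prediction markets. *EC*, 2008.
- [FFPS05] J. Feigenbaum, L. Fortnow, D. Pennock and R. Sami. Computation in a distributed information market. *Theoretical Computer Science*, 2005.
- [FNW21] R. Frongillo, E. Neyman and B. Waggoner. Agreement implies accuracy for substitutable signals. arXiv:2111.03278, 2021.
- [GP82] J. Geanakoplos and H. Polemarchakis. We can't disagree forever. *Journal of Economic Theory*, 1982.
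- [Grü60] B. Grünbaum. Partitions of mass-distributions and of convex bodies by hyperplanes. *Pacific Journal of Mathematics*, 1960.
- [Han03] R. Hanson. Combinatorial information market design. *Information Systems Frontiers*, 2003.
- [KN97] E. Kushilevitz and N. Nisan. *Communication Complexity*. Cambridge University Press, 1997.
- [KS23] Y. Kong and G. Schoenebeck. False consensus, information theory, and prediction markets. *ITCS*, 2023. arXiv:2206.02993.
- [Nes83] Y. Nesterov. A method of solving a convex programming problem with convergence rate $O(1/k^2)$. *Soviet Mathematics Doklady*, 1983.
- [NS06] N. Nisan and I. Segal. The communication requirements of efficient allocations and supporting prices. *Journal of Economic Theory*, 2006.
- [NW93] N. Nisan and A. Wigderson. Rounds in communication complexity revisited. *SIAM Journal on Computing*, 1993.
- [Ost12] M. Ostrovsky. Information aggregation in dynamic markets with strategic traders. *Econometrica*, 2012.
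- [PR08] C. Papadimitriou and T. Roughgarden. Computing correlated equilibria in multi-player games. *Journal of the ACM*, 2008.
- [Sch92] L. Schulman. Communication on noisy channels: a coding theorem for computation. *FOCS*, 1992.
- [VWW20] S. Vempala, R. Wang and D. Woodruff. The communication complexity of optimization. *SODA*, 2020.

## Appendix A. Details Omitted From Section 3

*Proof of Theorem 3.5.* Conditioning on the transcript of a conversation produces another prior on $\mathcal X$. It therefore suffices to treat an arbitrary prior, a fixed price $p$ and no conversation. Put $A_i:=\mathbb E[z\mid\sigma_i]$ and $\Delta^2:=\sum_i\mathbb E(A_i-p)^2$.

View the padded protocol as a binary tree. Each internal node has an owner $i$ and a function $\mathcal S_i\to\{0,1\}$ that gives the bit she sends there. Among the transcripts that occur on $\mathcal X$, choose one, $\ell=(\ell_1,\dots,\ell_c)$, whose value $z_\ell$ is nearest to $p$. Let $i_k$ and $\phi_k$ be the owner and the function at the $k$-th node along $\ell$. Define
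$$g_i(\sigma_i):=\sum_{k:\,i_k=i}4^{-k}\big(\phi_k(\sigma_i)-\ell_k\big),\qquad G:=\sum_ig_i(\sigma_i),\qquad y:=z(\sigma)-z_\ell .$$

We claim that for every $\sigma\in\mathcal X$,
$$(z-p)\,G\ge y^2/4\qquad\text{and}\qquad\sum_ig_i^2\le4y^2.\tag{8}$$
If the transcript of $\sigma$ is $\ell$, then $y$ and all the $g_i$ vanish.

Otherwise, let $k$ be the first position at which the transcript leaves $\ell$. The sums defining $G$ and $y$ have the same first nonzero term, namely $\pm4^{-k}$. In each sum, the later terms have total absolute value at most $4^{-k}/3$. Hence $G$ and $y$ have the same sign, and
$$|G|\ge\tfrac23\,4^{-k}\ge|y|/2,\qquad\sum_i|g_i|\le\tfrac43\,4^{-k}\le2|y| .$$
Since $z_\ell$ is at least as close to $p$ as $z$ is, the difference $z-p$ has the sign of $y$ and absolute value at least $|y|/2$. This proves (8).

Each $g_i$ depends only on $\sigma_i$. By (8) and Cauchy–Schwarz,
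$$\tfrac14\,\mathbb Ey^2\le\mathbb E[(z-p)G]=\sum_i\mathbb E[(A_i-p)\,g_i]\le2\Delta\,(\mathbb Ey^2)^{1/2}.$$
Thus $\operatorname{Var}z\le\mathbb Ey^2\le64\Delta^2$. Also $(\mathbb Ez-p)^2\le\mathbb E(A_1-p)^2\le\Delta^2$. Adding these bounds gives $\mathbb E(z-p)^2\le65\Delta^2$. $\blacksquare$

## Appendix B. Details Omitted From Section 4

We use two published results.

**Accelerated gradient descent** [Nes83; BT09, Theorem 4.4]. There are fixed coefficients $\theta_t\in[0,1]$ with the following property. Let $F$ be convex, with an $L$-Lipschitz gradient and a minimizer $x^*$. Starting from $y_1=x_0=0$, define
$$x_t=y_t-\nabla F(y_t)/L,\qquad y_{t+1}=x_t+\theta_t(x_t-x_{t-1}).$$
Then $F(x_T)-F(x^*)\le2L\|x^*\|^2/(T+1)^2$.

**Pointer chasing** [NW93]. Alice and Bob each hold a map $[n]\to[n]$. They apply the maps alternately, $r$ times in all, to a fixed starting point, and want the parity of the resulting pointer. This function has an $(r,r\lceil\log_2n\rceil)$-protocol. Every deterministic protocol for it with fewer than $r-1$ messages uses $\Omega(n/r-r\log n)$ bits.

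*Proof of Theorem 4.5.* Let $Z$ be a $\kappa$-regular menu with $d$ coordinates for a Boolean function $f$. We may assume that $\kappa\ge1$. On input $\sigma$, let $\mathrm{proj}_i$ be the projection onto $K_i(\sigma_i)$, and put
$$F(p):=\tfrac12\sum_{i=1}^2\operatorname{dist}\big(p,K_i(\sigma_i)\big)^2 .$$
This function is convex and vanishes at $Z(\sigma)$. Its gradient $\sum_i(p-\mathrm{proj}_i\,p)$ is 2-Lipschitz. With $L=2$, the gradient step becomes
$$x_t=\tfrac12\big(\mathrm{proj}_1\,y_t+\mathrm{proj}_2\,y_t\big),$$
so it takes one message from each expert. After $T=\lceil23\sqrt\kappa\,\rceil$ steps, regularity gives
$$\|x_T-Z(\sigma)\|^2\le2\kappa F(x_T)\le\frac{32\kappa}{(T+1)^2}\le\frac1{16}.$$

Now let the experts announce their projections only to within $\xi:=3^{-T}/8$. The projections lie in $B_2$, so each message takes $O(d(T+\log d))$ bits. Projections are 1-Lipschitz. Hence, if $m_t$ is the largest distance between the exact and the computed iterates up to step $t$, then $m_t\le3m_{t-1}+\xi$. It follows that $m_T\le1/8$.

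The first coordinate of the computed $x_T$ is therefore within $3/8$ of $f(\sigma)$, and rounding it gives $f(\sigma)$. So $f$ has a protocol with $2T$ messages and $O(Td(T+\log d))$ bits.

Apply this to pointer chasing with $n=2^r$ and $d\le2^{r/2}$. If $2T<r-1$, the protocol uses $O(r^22^{r/2})$ bits. For large $r$ this contradicts the lower bound $\Omega(2^r/r-r^2)$. Hence $2T\ge r-1$, and $\kappa=\Omega(r^2)$. $\blacksquare$
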